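\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calox}{{\calo_X}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\bbbc}{{\mathbb C}}
\newcommand{\bbbf}{{\mathbb F}}
\newcommand{\bbbk}{{\mathbb K}}
\newcommand{\bbbl}{{\mathbb L}}
\newcommand{\bbbp}{{\mathbb P}}
\newcommand{\bbbq}{{\mathbb Q}}
\newcommand{\bbbt}{{\mathbb T}}
\newcommand{\bbbz}{{\mathbb Z}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
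\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{sit}[defn]{}
\newtheorem{exam}[defn]{Example}

\begin{document}
\title[The centre of the derived category]{Topological Hochschild cohomology
and the centre of the derived category of a singular space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graded centre of the derived category of a singular space in
the degrees below its depth, in any characteristic. Let $X$ be proper over a
field, or over a complete local ring, of dimension $d$ and depth $\delta$. For
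$n<\delta$ we express the centre in degree $n$ through the Grothendieck group of
a square zero extension of $X$. We deduce that the characteristic homomorphism
from topological Hochschild cohomology to the centre is bijective in degree
$n<\delta$, provided that $p(\delta-n)\ge d$ when the residue characteristic $p$
is positive. This bound is optimal: whenever it fails with $\delta=d$, some
smooth projective variety carries natural transformations $\id\to[n]$ that come
from no class in topological Hochschild cohomology.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

The purpose of this paper is to find out how close Hochschild cohomology comes
to the graded centre of the derived category, for spaces with arbitrary
singularities and in arbitrary characteristic.

Buchweitz and Flenner \cite{BFl1} attach to a morphism $X\to Y$ its Hochschild
cohomology, together with a characteristic homomorphism
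$$
\chi_{X/Y}:\HH^\bullet_{X/Y}(\calox)\lto \fZ^\bullet_{gr}(D(X)).
$$
This map underlies the theory of support varieties. In characteristic zero it is
given by the Atiyah-Chern character \cite{BFl2}, and in degree two it computes
the obstructions to deforming complexes \cite{Low}. Its source is accessible to
homological algebra. Its target consists of natural transformations that are
subject to no homotopy coherence at all, and Buchweitz \cite{Buc} singled out the
comparison of the two as a poorly understood problem.

The known results concern mostly small categories, and they are mostly negative.
By an example of C\u ald\u araru recorded in \cite{BFl1}, the map is not
injective in degree two for an elliptic curve; see also \cite{CSt}. Linckelmann
\cite{Lin} obtained central elements from Auslander-Reiten theory, and Krause and
Ye \cite{KYe} computed the centre for some hereditary categories and for the
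dual numbers. Neumann and Szymik \cite{NSz} interpreted $\chi$ as the edge map of
a spectral sequence. They observed that for the dual numbers it is not
surjective in degree zero and not injective in positive degrees.

We show that the situation is entirely different below the depth. Let us first
explain in the affine case which cohomology one should use. Applying a derivation
of a ring to the entries of the differential of a free complex $E$ yields a
natural morphism $E\to E[1]$, and for this the derivation need not be linear over
any given base. Likewise, if an $\bbbf_p$--algebra lifts modulo $p^2$, then the
obstruction to lifting $E$ is a natural morphism $E\to E[2]$. Thus the base has to
be taken as small as possible, and the smallest one is the sphere spectrum. This
leads to topological Hochschild cohomology $\THH^\bullet(X)$, which for a scheme
over $\bbbq$ is just $\HH^\bullet_{X/\bbbq}(\calox)$.

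Now let $X$ be proper over a complete noetherian local ring, for instance a
field, with residue characteristic $p\ge0$. Put $d=\dim X$, and let $\delta$ be
the least depth of $X$ at a closed point. Our main result, Theorem \ref{main},
says that
$$
\chi^n:\THH^n(X)\xto{\ \cong\ }\fZ^n_{gr}(D^b_{coh}(X))
\quad\text{if $n<\delta$, and $p=0$ or $p(\delta-n)\ge d$.}
$$
No assumption is made on the singularities, and there is a version with
coefficients in any coherent sheaf. The theorem covers projective complex spaces,
complete local rings of singularities, and schemes of mixed characteristic. In
the stated range, every natural transformation of the triangulated category thus
lifts to a coherent one, uniquely up to homotopy. For example, B\"okstedt's
periodicity becomes visible in the triangulated category
$D^b_{coh}(\bbbp^d_{\bbbf_p})$; see \ref{proj}.

The condition involving $p$ is necessary. Whenever $n<d$ and $0<p(d-n)<d$, we
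exhibit in Theorem \ref{sharp} a smooth projective variety of dimension $d$ in
characteristic $p$ for which $\chi^n$ is not surjective. The first instance is
$\bbbp^3$ in characteristic two, where the cokernel in degree two has dimension
at least $34$. These additional central elements are still governed by algebraic
$K$--theory: Corollary \ref{formula} describes the centre in all degrees
$n<\delta$, with no condition on $p$.

The proof has three steps. Grothendieck duality identifies the centre with the
dual of the group of universal traces of twisted endomorphisms $E\to E\otimes N$,
where $N$ is a shift of the dualizing complex. Duality was brought to bear on the
centre in \cite{Lin}, and residues are among the tools named in \cite{Buc}. The
decisive second step is that for $n<\delta$ these traces, although defined in the
homotopy category, are automatically additive on cofibre sequences. This turns the
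problem into one on $K_0$ of a square zero extension. That traces and additivity
are related is known at the level of spectra \cite{Kal,HNS}, and what matters here
is that no coherence is required of the traces. Finally, we analyse this $K$--group
by means of the theorems of Dundas and McCarthy \cite{DMc} and of Lindenstrauss and
McCarthy \cite{LMc}, which are the main external input.

We do not determine the centre in degrees $\ge\delta$, apart from the simple
Remark \ref{above}. The dual numbers show that the main theorem does not extend to
$n=\delta$. For the unbounded derived category we obtain only that $\chi^n$ is
split injective in our range, and we say nothing on compact complex spaces that are
not algebraic.

\section{The characteristic homomorphism and its dual}

\subsection{Topological Hochschild (co-)homology}

Throughout, $X$ is a noetherian scheme of finite dimension $d$, and $Z\subseteq X$
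is a closed subset. We write $D(X)$ for the stable $\infty$--category of complexes
with quasicoherent cohomology, and $\calp=\Perf_Z(X)$ for the subcategory of
perfect complexes supported on $Z$. Tensor products are derived, and $\Hom$ refers
to the homotopy category. A spectrum or complex is {\em $c$--connective} if
$\pi_i=H^{-i}$ vanishes for $i<c$.

\begin{defn}\label{centre}
For $\calm\in D(X)$, let $\fZ^n(\calp,\calm)$ be the group of all families
$$
\eta_E\in\Hom(E,E\otimes\calm[n]),\qquad E\in\calp,
$$
that are natural on the homotopy category and satisfy $\eta_{E[1]}=\eta_E[1]$.
Here we identify $E[1]\otimes F$ with $(E\otimes F)[1]$.
\end{defn}

For $\calm=\calox$, the Koszul sign in $E\otimes\calox[n]\cong E[n]$ turns the
last condition into the sign rule of \cite[3.2]{BFl1}. We thus recover the degree
$n$ part $\fZ^n_{gr}(\calp)$ of the graded centre.

\begin{sit}\label{thh}
{\em Topological Hochschild cohomology} and {\em homology} are the end and the
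coend
$$
\THH^n(\calp,\calm)=\pi_0\int_{E\in\calp}\RHom(E,E\otimes\calm[n]),\qquad
\THH(\calp,N)=\int^{E\in\calp}\RHom(E,E\otimes N),
$$
both formed in spectra; see \cite{HNS}. We put $\THH_i=\pi_i\THH$. When $Z=X$ we
write $X$ in place of $\calp$, and we omit the coefficient $\calox$. The first group
consists of the homotopy classes of natural transformations of $\infty$--functors
$E\to E\otimes\calm[n]$. Evaluating on objects defines the {\em characteristic
homomorphism}
$$
\chi^n:\THH^n(\calp,\calm)\lto\fZ^n(\calp,\calm).
$$
As $D(X)$ is the Ind--completion of $\Perf(X)$, the classes in $\THH^n(X)$ act on
all of $D(X)$.

By Morita invariance and the localization theorem, \cite{BMa} and
\cite[Thm.~3.4]{HSS}, the assignment $U\mapsto\THH(U,N)$ is a Zariski sheaf. More
precisely,
\begin{equation}\label{loc}
\THH(\calp,N)\simeq\THH(X,R\Gamma_ZN)\simeq R\Gamma_Z(X,\bbbt_X\otimes N).
\end{equation}
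Here $\bbbt_X\in D(X)$ has the value $\THH(R)$ on an affine open set $\Spec R$. It
is $0$--connective, with $\pi_0\bbbt_X=\calox$.
\end{sit}

\begin{rem}\label{bf}
If $X$ is a separated scheme over a field $k$, then
$\HH^n_{X/k}(\calm)=\Ext^n_{X\times_kX}(\calox,\calm)$ by \cite[2.3]{BFl1}. By
\cite{Toe,BFN}, this is the group of homotopy classes of $k$--linear natural
transformations $E\to E\otimes\calm[n]$. Forgetting linearity gives a map
$$
\HH^n_{X/k}(\calm)\lto\THH^n(X,\calm),
$$
and its composition with $\chi^n$ is the homomorphism $\chi_{X/k}$ of Buchweitz
and Flenner. For $k=\bbbq$ the displayed map is bijective, because $\bbbq$ is a
localization of the sphere spectrum.
\end{rem}

\subsection{The main theorem}

\begin{sit}\label{setup}
Let $A$ be a complete noetherian local ring with residue characteristic $p\ge0$.
Let $f:X\to\Spec A$ be proper, and let $Z$ be the closed fibre. The two extreme
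cases are that $A$ is a field, so $Z=X$, and that $X=\Spec A$. For a coherent sheaf
$\calm\ne0$ put
$$
\delta=\min\{\depth\calm_x\mid x\in X\text{ a closed point}\}.
$$
We call an integer $n$ {\em admissible} if $n<\delta$ and if, moreover, $p=0$ or
$p(\delta-n)\ge d$.
\end{sit}

\begin{theorem}\label{main}
For every admissible $n$, the maps
$$
\THH^n(X,\calm)\xto{\chi^n}\fZ^n(\Perf(X),\calm)\lto\fZ^n(\Perf_Z(X),\calm)
$$
are bijective. If $\calm=\calox$, then also
$\chi^n:\THH^n(X)\to\fZ^n_{gr}(D^b_{coh}(X))$ is bijective.
\end{theorem}

The proof will be completed in \ref{proofmain}. In the rest of this section we
translate the theorem into a statement on traces.

\subsection{The trace group}

The following definition makes sense for any $X$ and $Z$.

\begin{defn}\label{trace}
For $N\in D(X)$, the {\em trace group} $\Tr(N)$ is the quotient of the sum
$\bigoplus_{E\in\calp}\Hom(E,E\otimes N)$ by the relations
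\begin{enumerate}
\item[(T1)] $[b\circ a]=[(a\otimes\id_N)\circ b]$, for $a:E\to F$ and
$b:F\to E\otimes N$;
\item[(T2)] $[\xi[1]]=-[\xi]$, for $\xi:E\to E\otimes N$.
\end{enumerate}
\end{defn}

This is an additive functor of $N$, and in particular a module over
$\Gamma(X,\calox)$. Both relations hold in $\THH_0$, so the structure maps of the
coend induce a natural map
$$
\tau:\Tr(N)\lto\THH_0(\calp,N).
$$

\begin{sit}\label{dualN}
In the situation of \ref{setup}, let $I$ be the injective hull of the residue field
of $A$, let $\omega_A^\bullet$ be the normalized dualizing complex, and put
$\omega^\bullet=f^!\omega_A^\bullet$. Given $n$, we set
$$
N=R\cHom(\calm[n],\omega^\bullet).
$$
At each closed point of $X$, the complex $\omega^\bullet$ is a normalized dualizing
complex. By local duality, {\em $N$ is therefore $(\delta-n)$--connective}.
\end{sit}

\begin{prop}\label{duality}
For every $n$ there are isomorphisms
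$$
\THH^n(\calp,\calm)\cong\Hom_A(\THH_0(\calp,N),I),\qquad
\fZ^n(\calp,\calm)\cong\Hom_A(\Tr(N),I),
$$
under which $\chi^n$ becomes $\Hom_A(\tau,I)$.
\end{prop}

\begin{proof}
For $G\in D^b_{coh}(X)$, Grothendieck duality and local duality over $A$ give
$$
R\Gamma_Z(X,R\cHom(G,\omega^\bullet))\simeq\RHom_A(R\Gamma(X,G),I).
$$
As $A$ is complete, Matlis duality identifies $R\Gamma(X,G)$ with the dual of the
left hand side. Taking $G=E^\vee\otimes F\otimes\calm[n]$, we obtain an equivalence
\begin{equation}\label{serre}
\RHom(E,F\otimes\calm[n])\simeq\RHom_A\big(\RHom(F,E\otimes R\Gamma_ZN),I\big)
\end{equation}
of functors in $E,F\in\Perf(X)$. On cohomology it is given by the pairing
$$
\langle\eta,b\rangle=\int\tr_F\big((\eta\otimes\id)\circ b\big),
$$
where $\tr_F$ is the usual trace with values in $H^0_Z(X,\omega^\bullet)$, and
$\int$ is the residue map to $I$. If $E\in\calp$, we may replace $R\Gamma_ZN$ by
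$N$.

The functor $\RHom_A(-,I)$ turns coends into ends. This gives the first
isomorphism, and shows that evaluation at $E$ is dual to the structure map
$\Hom(E,E\otimes N)\to\THH_0(\calp,N)$.

By (\ref{serre}), an arbitrary family $(\eta_E)_{E\in\calp}$ is the same as an
$A$--linear map from $\bigoplus_E\Hom(E,E\otimes N)$ to $I$. For $a$ and $b$ as in
(T1) we have
\begin{equation}\label{adj}
\langle\eta_E,ba\rangle=\langle(a\otimes\id)\eta_E,b\rangle,\qquad
\langle\eta_F,(a\otimes\id)b\rangle=\langle\eta_Fa,b\rangle.
\end{equation}
Hence the linear map respects (T1) if and only if $(a\otimes\id)\eta_E=\eta_Fa$ for
all $a$, that is, if and only if $\eta$ is natural. Finally,
$\langle\eta_E[1],\xi[1]\rangle=-\langle\eta_E,\xi\rangle$. So the linear map
respects (T2) if and only if $\eta_{E[1]}=\eta_E[1]$.
\end{proof}

\begin{lem}\label{restrict}
In the situation of \ref{setup}, the following hold for every $n$.
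\begin{enumerate}
\item The restriction $\THH^n(X,\calm)\to\THH^n(\calp,\calm)$ is bijective.
\item The restriction $\fZ^n(\Perf(X),\calm)\to\fZ^n(\calp,\calm)$ is injective.
\item The restriction $\fZ^n_{gr}(D^b_{coh}(X))\to\fZ^n_{gr}(\Perf(X))$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{serre}), the map in (1) is dual to the first equivalence in (\ref{loc}).

For (2), suppose that $\eta$ vanishes on $\calp$, and let $E$ be perfect. The
complex $E\otimes R\Gamma_ZN$ is a filtered colimit of objects of $\calp$, so every
$\xi:E\to E\otimes R\Gamma_ZN$ factors as $ba$ through some $F\in\calp$. By
(\ref{adj}) and naturality, $\langle\eta_E,\xi\rangle=\langle\eta_Fa,b\rangle=0$.
Thus $\eta_E=0$.

For (3), let $G\in D^b_{coh}(X)$. By \cite[Thm.~4.1]{LNe} there is a morphism
$u:E\to G$ from a perfect complex whose cone is as highly connective as we wish.
We may thus assume that $\Hom(G,G[n])\to\Hom(E,G[n])$ is injective. If $\eta_E=0$,
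then $\eta_Gu=0$, and so $\eta_G=0$.
\end{proof}

\begin{rem}\label{above}
Let $X$ be smooth and proper of pure dimension $d$ over a field, let
$\calm=\calox$, and let $n>d$. Then $N$ is a line bundle placed in positive
cohomological degree. Any $\xi:E\to E\otimes N$ therefore vanishes on the lowest
nonzero truncation $\tau_{\le i}E$, and so factors through $\tau_{>i}E$. By (T1)
and induction, $[\xi]=0$. Thus the centre of $D^b_{coh}(X)$ vanishes in degree $n$,
which accounts for the example of the elliptic curve.
\end{rem}

\section{Traces and the Grothendieck group}

In this section $X$ and $Z$ are arbitrary, and $N\in D(X)$ is $1$--connective.

\subsection{Twisted endomorphisms}

Let $\cale_Z(X,N)$ be the stable $\infty$--category of {\em pairs} $(E,\xi)$, with
$E\in\calp$ and $\xi:E\to E\otimes N$. A morphism $(E,\xi)\to(F,\zeta)$ consists of
a map $a:E\to F$ together with a homotopy $\zeta a\simeq(a\otimes\id)\xi$. We omit
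$Z$ when it is the whole space, and we call the pairs $(E,0)$ {\em trivial}. The
group
$$
\tilde K_0(N)=\ker\big(K_0(\cale_Z(X,N))\to K_0(\calp)\big)
$$
is generated by the elements $\kappa(\xi)=[(E,\xi)]-[(E,0)]$. The next lemma
collects standard facts. In it, $\bbbk$ denotes nonconnective $K$--theory.

\begin{lem}\label{pairs}
\begin{enumerate}
\item The trivial pairs generate $\cale_Z(X,N)$ as a thick subcategory.
\item The fibres of $\bbbk(\cale(U,N))\to\bbbk(\Perf(U))$, for $U\subseteq X$ open,
form a Zariski sheaf $\tilde{\mathcal K}$ with
$\pi_0R\Gamma_Z(X,\tilde{\mathcal K})=\tilde K_0(N)$. Its value on $U=\Spec R$ is the
fibre $\tilde K(R;N(U))$ of $K(R\oplus N(U)[-1])\to K(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaf of endomorphisms of $(\calox,0)$ is the split square zero extension
$\cala=\calox\oplus N[-1]$, a connective $\calox$--algebra. The functor
$R\cHom((\calox,0),-)$ takes pairs to $\cala$--modules, and it takes $(E,0)$ to
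$E\otimes\cala$. Over an affine open set it is an equivalence onto the perfect
$\cala$--modules; see \cite[\S2.1]{HNS}, and \cite{DMc} for the original
$K$--theoretic statement. Both sides satisfy Zariski descent. Thus $\cale_Z(X,N)$ is
the category of perfect $\cala$--modules supported on $Z$.

Restriction of scalars to $\calox$ is conservative and preserves colimits. Hence the
modules $E\otimes\cala$ with $E\in\calp$ are compact generators of the category of
quasicoherent $\cala$--modules supported on $Z$. Perfect modules are compact, so (1)
follows from \cite{Nee}.

The same holds for all open subsets of $X$ and all supports. The localization
theorem \cite{TTr,Nee} then yields descent, and it identifies $\bbbk(\cale_Z(X,N))$
with the sections supported on $Z$. Finally, the $K$--groups in degrees $\le0$ of a
connective ring spectrum depend only on its $\pi_0$, by \cite[Thm.~9.53]{BGT}, and
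they do not change under nilpotent extensions. So on affine open sets one may use
connective $K$--theory.
\end{proof}

\begin{lem}\label{rotate}
Up to equivalence, the cofibre sequences of pairs whose first term is trivial are
precisely the sequences
$$
(E',0)\lto(E,ba)\lto(F,(a\otimes\id)b),
$$
where $E'\to E\xto{a}F$ is a cofibre sequence in $\calp$ and $b:F\to E\otimes N$ is
any morphism.
\end{lem}

\begin{proof}
A morphism $(E',0)\to(E,\xi)$ is a map $u:E'\to E$ with a nullhomotopy of $\xi u$.
Such a nullhomotopy is the same as a factorization $\xi\simeq ba$ through the
cofibre $a:E\to F$ of $u$. The square that defines the morphism of pairs is then the
composite of the maps of arrows
$$
(E'\to E)\lto(0\to E\otimes N)\lto(E'\otimes N\to E\otimes N).
$$
On cofibres these induce $F\xto{b}E\otimes N\xto{a\otimes\id}F\otimes N$.
\end{proof}

\subsection{Additivity}

For a pair $P=(E,\xi)$ put $t(P)=[\xi]\in\Tr(N)$. The definition of $\Tr(N)$ makes
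no mention of triangles. Nevertheless we have the following result, on which the
whole argument rests.

\begin{theorem}\label{additive}
For every cofibre sequence $P\to Q\to R$ in $\cale_Z(X,N)$ one has $t(Q)=t(P)+t(R)$.
\end{theorem}

\begin{proof}
By (T1), the function $t$ is constant on isomorphism classes and additive on direct
sums. Call a pair $P$ {\em good} if $t(Q)=t(P)+t(Q/P)$ for every morphism $P\to Q$,
where $Q/P$ denotes the cofibre. Trivial pairs are good, by \ref{rotate} and (T1). In
view of \ref{pairs}(1), it suffices to show that the good pairs form a thick
subcategory.

They are closed under shifts, by (T2). Next let $P'\to P\to P''$ be a cofibre
sequence with $P'$ and $P''$ good. A morphism $P\to Q$ gives a cofibre sequence
$P''\to Q/P'\to Q/P$, whence
$$
t(Q)=t(P')+t(Q/P')=t(P')+t(P'')+t(Q/P)=t(P)+t(Q/P).
$$
Thus $P$ is good. Finally, suppose that $P\oplus P'$ is good. Given $P\to Q$, the
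cofibre of $P\oplus P'\to Q\oplus P'$ is $Q/P$. Therefore
$t(Q)+t(P')=t(P)+t(P')+t(Q/P)$, and $P$ is good.
\end{proof}

Hence $t$ defines a surjection $t:\tilde K_0(N)\to\Tr(N)$ with $t(\kappa(\xi))=[\xi]$,
which is natural in $N$. To describe its kernel, let
$\nabla,\pr_1,\pr_2:N\oplus N\to N$ be the sum and the two projections.

\begin{theorem}\label{ktheory}
The sequence
$$
\tilde K_0(N\oplus N)\xto{\nabla_*-\pr_{1*}-\pr_{2*}}\tilde K_0(N)\xto{\ t\ }\Tr(N)\lto0
$$
is exact.
\end{theorem}

\begin{proof}
The image of the first map is generated by the elements
$\kappa(\xi_1+\xi_2)-\kappa(\xi_1)-\kappa(\xi_2)$, for $\xi_1,\xi_2:E\to E\otimes N$.
These are killed by $t$, and modulo these elements $\kappa$ is additive on each
$\Hom(E,E\otimes N)$. It clearly satisfies (T2). By \ref{rotate},
$$
[(E,ba)]-[(F,(a\otimes\id)b)]=[(E',0)]=[(E,0)]-[(F,0)],
$$
so $\kappa$ satisfies (T1) as well. It thus induces a map from $\Tr(N)$ to the
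cokernel of the first map, and this is inverse to $t$.
\end{proof}

Together with \ref{dualN} and \ref{duality}, this determines the centre below the
depth in any characteristic.

\begin{cor}\label{formula}
In the situation of \ref{setup}, let $n<\delta$ and
$N=R\cHom(\calm[n],\omega^\bullet)$. Then
$$
\fZ^n(\Perf_Z(X),\calm)\cong
\Hom_A\Big(\coker\big(\tilde K_0(N\oplus N)\to\tilde K_0(N)\big),\,I\Big),
$$
where $A$ acts on the cokernel through its action on $N$.\qed
\end{cor}

\section{Comparison with topological Hochschild (co-)homology}

\subsection{The tower of Lindenstrauss and McCarthy}

We use the following result. The cyclic group of order $m$ is denoted by $C_m$.

\begin{theorem}[{\cite{DMc}, \cite[2.6, 5.7, 9.2, 9.3]{LMc}}]\label{lm}
Let $R$ be a ring and $M$ a connected simplicial $R$--bimodule. Then $\tilde K(R;M)$ is
the limit of a tower $\cdots\to W_2\to W_1\to W_0=0$ that is natural in $(R,M)$. The
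fibre of $W_m\to W_{m-1}$ is the homotopy orbit spectrum
$\THH(R,M^{\otimes_Rm})_{hC_m}$, where $C_m$ permutes the factors cyclically. The map
$\tilde K(R;M)\to W_1=\THH(R,M)$ is the trace map.
\end{theorem}

The trace map exhibits $\THH$ as the linear approximation of $\tilde K$. It is defined,
naturally, for every stable $\infty$--category with a bimodule, and on $\pi_0$ it sends
a pair $(E,\xi)$ to the class of $\xi$ in the coend; see \cite[\S1]{HNS}.

Now let $X$ and $Z$ be arbitrary, and let $N\in D(X)$ be $r$--connective with $r\ge1$.
As $X$ is noetherian, we can and do represent $N$ by a complex of quasicoherent sheaves
in cohomological degrees $\le-r$. Put
$$
U_m=U_m(N)=\THH(\calp,N^{\otimes m}).
$$

\begin{prop}\label{tower}
There are spectra $G_m=G_m(N)$, for $m\ge1$, and cofibre sequences
$$
G_{m+1}\lto G_m\lto(U_m)_{hC_m},
$$
functorial in the complex $N$ and with respect to automorphisms of $(X,Z,N)$, such that
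\begin{enumerate}
\item $G_m$ and $U_m$ are $(mr-d)$--connective;
\item $\pi_0G_1=\tilde K_0(N)$, and the map $\pi_0G_1\to\pi_0U_1$ is $\tau\circ t$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Dold-Kan correspondence, the sections of $N$ over an affine open set form a
connected simplicial module. We apply \ref{lm} and pass to the associated sheaves
$\mathcal W_m$. Let $G_m$ be $R\Gamma_Z$ of the fibre of
$\tilde{\mathcal K}\to\mathcal W_{m-1}$. On a noetherian space of finite dimension,
$R\Gamma_Z$ commutes with colimits, and in particular with homotopy orbits. So
(\ref{loc}) gives the cofibre sequences.

The fibre just mentioned and $\bbbt_X\otimes N^{\otimes m}$ are $mr$--connective
sheaves. Moreover, $H^i_Z(X,-)$ vanishes on all abelian sheaves for $i>d$; see
\cite[Tag 0A3G]{Sta}. This proves (1). Part (2) follows from \ref{pairs}(2) and the
description of the trace map on $\pi_0$.
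\end{proof}

\begin{sit}\label{weights}
For an integer $\lambda$, write $[\lambda]$ for the operator induced by
$\lambda\cdot\id_N$ on any functor of $N$. These operators commute with each other and
with natural maps. On $\pi_iU_m$, the operator $[\lambda]$ is multiplication by
$\lambda^m$. As $U_m$ is bounded below, the homotopy orbit spectral sequence gives a
finite filtration of each $\pi_i((U_m)_{hC_m})$. Hence {\em $[\lambda]-\lambda^m$ acts
nilpotently on that group}.
\end{sit}

\subsection{The trace group in the stable range}

\begin{theorem}\label{traceiso}
Let $X$ be a noetherian scheme of finite dimension $d$, let $Z\subseteq X$ be closed,
and let $N\in D(X)$ be $r$--connective, $r\ge1$. Suppose that there is an integer
$q\ge2$ such that $qr\ge d$ and $(q-1)!$ is invertible on $X$. Then
$$
\tau:\Tr(N)\lto\THH_0(\Perf_Z(X),N)
$$
is bijective.
\end{theorem}

\begin{proof}
We show first that {\em the map $\pi_0G_q\to\pi_0G_1\xto{t}\Tr(N)$ is zero}. By
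\ref{tower}(1), $U_q$ is $0$--connective and $G_{q+1}$ is $1$--connective. Therefore
$\pi_0G_q\cong\pi_0((U_q)_{hC_q})$ is naturally a quotient of $\pi_0U_q$. It suffices
thus to show that every natural transformation
$$
\phi:\THH_0(\calp,N^{\otimes q})\lto\Tr(N)
$$
vanishes. Let $i_1,i_2:N\to N\oplus N$ be the inclusions. For $z$ in the source, put
$$
z'=(i_1\otimes i_2\otimes\cdots\otimes i_2)_*z\in\THH_0(\calp,(N\oplus N)^{\otimes q}).
$$
Then $\nabla_*z'=z$, whereas $\pr_{1*}z'=\pr_{2*}z'=0$, since $q\ge2$. As $\Tr$ is
additive,
$$
\phi(z)=\nabla_*\phi(z')=\pr_{1*}\phi(z')+\pr_{2*}\phi(z')=0.
$$

Next we dispose of the layers with $2\le m<q$. For such $m$, consider the operator
$$
e_m=\sum_{\lambda=0}^m(-1)^{m-\lambda}\binom m\lambda\big(\lambda^m-[\lambda]\big).
$$
By \ref{weights}, it acts nilpotently on each $\pi_i((U_m)_{hC_m})$. On an additive
functor of $N$ we have $[\lambda]=\lambda$. There $e_m$ is multiplication by the $m$-th
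finite difference of $\lambda^m-\lambda$, which is $m!$. Consequently, a suitable power
$e$ of $e_2\cdots e_{q-1}$ annihilates $\pi_0(G_2/G_q)$ and $\pi_{-1}(G_2/G_q)$, and it
acts bijectively on $\Tr(N)$ and on $\pi_0U_1$. For $q=2$ we take $e=1$. Now consider
the exact sequence
$$
\pi_0G_2\lto\pi_0G_1\xto{\ \tau t\ }\pi_0U_1\xto{\ \partial\ }\pi_{-1}G_2.
$$

As $\pi_{-1}G_q=0$, the last group embeds into $\pi_{-1}(G_2/G_q)$. Hence
$\partial e=e\partial=0$, and so $\partial=0$. Thus $\tau$ is surjective.

An element in the kernel of $\tau$ has the form $t(y)$, since $t$ is surjective, and
then $y$ comes from $\pi_0G_2$. As $e$ annihilates $\pi_0(G_2/G_q)$, the element $ey$
comes from $\pi_0G_q$. By the first step, $e\,t(y)=t(ey)=0$. Therefore $t(y)=0$, and
$\tau$ is injective.
\end{proof}

\begin{sit}\label{proofmain}
{\em Proof of Theorem \ref{main}.} The complex $N$ of \ref{dualN} is $r$--connective for
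$r=\delta-n\ge1$. If $p>0$, take $q=p$. Then $(q-1)!$ is a unit of $A$, and $qr\ge d$
because $n$ is admissible. If $p=0$, take $q=\max(2,d)$. By \ref{traceiso} the map
$\tau$ is bijective. So, by \ref{duality} and \ref{restrict}(1), the composition
$$
\THH^n(X,\calm)\lto\fZ^n(\Perf(X),\calm)\lto\fZ^n(\calp,\calm)
$$
is bijective. The second map is injective by \ref{restrict}(2), whence both are
bijective. For $\calm=\calox$ the first map factors through $\fZ^n_{gr}(D^b_{coh}(X))$,
and \ref{restrict}(3) gives the last assertion in the same way.\qed
\end{sit}

\subsection{Consequences for Hochschild cohomology}

In characteristic zero, we combine \ref{main} and \ref{bf} with the decomposition
theorem of \cite{BFl2}. This classifies the natural operations on perfect complexes in
terms of the cotangent complex.

\begin{cor}\label{charzero}
If $p=0$, then for $n<\delta$
$$
\fZ^n(\Perf(X),\calm)\cong\HH^n_{X/\bbbq}(\calm)\cong
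\bigoplus_{i\ge0}\Ext_X^{n-i}(\Lambda^i\bbbl_{X/\bbbq},\calm).
$$
In particular, if $X$ is proper over an algebraic extension $k$ of $\bbbq$, then
$\chi_{X/k}:\HH^n_{X/k}(\calox)\to\fZ^n_{gr}(D^b_{coh}(X))$ is bijective for all
$n<\delta$.\qed
\end{cor}

\begin{exam}
By GAGA, the corollary applies to every projective complex space $X$. Suppose that $X$ can
be defined over $\bar\bbbq$. Then
$\bbbl_{X/\bbbq}\simeq\bbbl_{X/\bbbc}\oplus(\calox\otimes_\bbbc\Omega^1_{\bbbc/\bbbq})$,
and we find
$$
\fZ^n_{gr}(D^b_{coh}(X))\cong\bigoplus_{i\ge0}
\Hom_\bbbc\big(\Omega^i_{\bbbc/\bbbq},\HH^{n-i}_{X/\bbbc}(\calox)\big)
\qquad\text{for }n<\delta.
$$
Thus $\chi_{X/\bbbc}$ is injective in these degrees, and its cokernel is accounted for by
the derivations of $\bbbc$.
\end{exam}

Over a perfect field $k$ of characteristic $p>0$, B\"okstedt's theorem says that
$\pi_*\THH(k)=k[\sigma]$, with $\sigma$ of degree two; see \cite[\S6]{BMS}. This class
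measures the difference between the centre and ordinary Hochschild cohomology.

\begin{cor}\label{charp}
Let $X$ be proper over a perfect field $k$ of characteristic $p>0$, and write
$\fZ^i=\fZ^i_{gr}(D^b_{coh}(X))$. If $n$ is admissible for $\calox$, there is an exact
sequence
$$
\fZ^{n-3}\lto\HH^n_{X/k}(\calox)\xto{\chi_{X/k}}\fZ^n\lto\fZ^{n-2}\lto
\HH^{n+1}_{X/k}(\calox).
$$
In particular, if $2$ is admissible, for instance if $X$ is Cohen-Macaulay of pure
dimension at least four, then
$$
0\lto\HH^2_{X/k}(\calox)\lto\fZ^2\lto H^0(X,\calox)\lto\HH^3_{X/k}(\calox)
$$
is exact.
\end{cor}

\begin{proof}
The $k$--linear version of the coend $\THH(X,\omega^\bullet)$ is
$\THH(X,\omega^\bullet)\otimes_{\THH(k)}k$, which is the cofibre of multiplication by
$\sigma$. By (\ref{serre}), its dual is the $k$--linear end, and this computes
$\HH^\bullet_{X/k}(\calox)$. We obtain a long exact sequence
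$$
\cdots\to\THH^{n-3}(X)\to\HH^n_{X/k}(\calox)\to\THH^n(X)\to\THH^{n-2}(X)\to\cdots
$$
that contains the map of \ref{bf}. Now apply \ref{main}, noting that all integers below
an admissible one are admissible. For the last assertion, (\ref{loc}) and duality give
$\THH^i(X)=\Ext^i_X(\bbbt_X,\calox)$. This group is zero for $i<0$, and it is
$H^0(X,\calox)$ for $i=0$.
\end{proof}

By \cite{Low}, the injectivity on $\HH^2$ means that each nontrivial first order
deformation of the category of quasicoherent sheaves obstructs some perfect complex.

\begin{exam}\label{proj}
For $X$ smooth over a perfect field $k$ of characteristic $p>0$, Hesselholt's theorem
\cite[Thm.~B]{Hes} gives natural isomorphisms
$\pi_j\bbbt_X\cong\bigoplus_{i\ge0}\Omega^{j-2i}_X$. Let $X=\bbbp^d_k$, with canonical
bundle $L$. The sheaves $\Omega^j_X\otimes L$ have cohomology in degree $d$ only, so
(\ref{loc}) yields
\begin{equation}\label{thhproj}
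\THH_j(X,L[d-n])\cong\bigoplus_{i\ge0}H^d(X,\Omega_X^{n+j-2i}\otimes L).
\end{equation}
With $\Theta$ the tangent sheaf, we conclude for $d\ge1$ that
$$
\fZ^n_{gr}(D^b_{coh}(\bbbp^d_k))\cong\bigoplus_{i\ge0}H^0(\bbbp^d_k,\Lambda^{n-2i}\Theta)
\qquad\text{for }n\le d-d/p.
$$
Ordinary Hochschild cohomology contributes only the summand with $i=0$.
\end{exam}

\section{Central elements beyond topological Hochschild cohomology}

We now show that the bound in \ref{main} cannot be improved. Throughout this section, $k$
is an algebraically closed field of characteristic $p>0$.

\subsection{Projective space}

The first layer of the tower that was not removed by the operators $e_m$ is the one with
$m=p$. Just outside the admissible range it contributes an additive functor of $N$, and
hence new traces.

\begin{prop}\label{exotic}
Let $r\ge1$ and $d=pr+1$. Let $X=Z=\bbbp^d_k$, with canonical bundle $L$, and put
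$N=L[r]$. Then the kernel of $\tau:\Tr(N)\to\THH_0(X,N)$ has dimension at least
$\binom{p(d+1)-1}{d}-1$.
\end{prop}

\begin{proof}
We apply \ref{tower} to the complexes $N\otimes_kV$, and regard all groups as functors of
the finite dimensional vector space $V$. Since $(p+1)r\ge d$, we have
$\pi_{-1}G_{p+1}=0$. Thus $\tilde K_0=\pi_0G_1$ surjects onto $B=\pi_0(G_1/G_{p+1})$.
Consider the exact sequence
$$
\pi_1(G_1/G_p)\lto\pi_0((U_p)_{hC_p})\lto B\lto\pi_0(G_1/G_p).
$$
Each of its terms is killed by a power of $p$, and $\bbbf_p^\times$ acts on the sequence
through $N$. Let $\varepsilon\in\bbbz_p[\bbbf_p^\times]$ be the idempotent of the
Teichm\"uller character. By \ref{weights}, it acts on $\pi_*((U_m)_{hC_m})$ as the identity
for $m=1$ and $m=p$, and as zero for $1<m<p$. Applying $\varepsilon$, we therefore get an
exact sequence
\begin{equation}\label{four}
\pi_1U_1\lto\pi_0((U_p)_{hC_p})\lto\varepsilon B\lto\pi_0U_1.
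\end{equation}

The spectrum $U_p$ is $(-1)$--connective, and by (\ref{loc})
$$
\pi_{-1}U_p=H^d(X,L^{\otimes p})\otimes_kV^{\otimes p}.
$$
The group $C_p$ acts by permuting the factors of $V^{\otimes p}$. Indeed, the cyclic
permutation of $L^{\otimes p}$ is the identity, and the Koszul sign $(-1)^{r(p-1)}$ equals
$1$ in $k$. The homotopy orbit spectral sequence provides a natural surjection
$$
\pi_0((U_p)_{hC_p})\lto Q(V):=H_1\big(C_p,\,H^d(X,L^{\otimes p})\otimes_kV^{\otimes p}\big).
$$
Let $\bar B$ be the quotient of $\varepsilon B$ by the image of the kernel of this
surjection. Then (\ref{four}) becomes an exact sequence of functors
\begin{equation}\label{barB}
\pi_1U_1\xto{\ \partial\ }Q\lto\bar B\lto\pi_0U_1.
\end{equation}

The $C_p$--module $(V\oplus V')^{\otimes p}$ is the sum of $V^{\otimes p}$, of
$V'^{\otimes p}$ and of a free $k[C_p]$--module. Hence $Q$ preserves finite direct sums, as
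does $\pi_0U_1$. For a functor $F$ with $F(0)=0$, the kernel of
$F(V\oplus V')\to F(V)\oplus F(V')$ is a natural direct summand, and so it is exact in $F$.
By (\ref{barB}), the functor $\bar B$ thus preserves finite direct sums as well, that is, it
is additive.

Now take $V=k$. By \ref{ktheory}, the surjection $\tilde K_0(N)\to\bar B$ factors through
$\Tr(N)$, and the composition $\Tr(N)\to\bar B\to\pi_0U_1$ is $\tau$. Consequently,
{\em $\ker\tau$ surjects onto $\coker\partial$}.

It remains to bound the image of $\partial$ in $Q(k)=H^d(X,L^{\otimes p})$. A scalar
$\lambda\in k$, acting on $N$, acts on $Q(k)$ as $\lambda^p$. So $\partial$ and the
surjection just found are semilinear with respect to the Frobenius of $k$. Moreover,
$\partial$ is equivariant for the diagonal torus of $\mathrm{PGL}_{d+1}(k)$, which acts on
$(X,L)$. By (\ref{thhproj}), the space $\pi_1U_1$ is spanned by weight vectors for this
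torus, and $\partial$ takes a vector of weight $\mu$ to one of weight $p\mu$.

On the other hand, $H^d(X,L^{\otimes p})$ is dual to $H^0(X,L^{\otimes(1-p)})$. If $\theta$
denotes the invariant volume form on the open orbit of the torus, then the latter space has
the basis
$$
x_0^{a_0}\cdots x_d^{a_d}\,\theta^{1-p},\qquad\sum_i a_i=0,\quad a_i\ge1-p.
$$
There are $\binom{p(d+1)-1}{d}$ such vectors, and their weights are given by the exponents
$a$. If $a$ is divisible by $p$, then all $a_i\ge0$, and so $a=0$. Thus the image of
$\partial$ lies in the line of weight zero, and the assertion follows.
\end{proof}

\subsection{Optimality of the range}

\begin{theorem}\label{sharp}
Let $n<d$ be integers with $p(d-n)<d$. Then there is a smooth projective variety $X$ of
dimension $d$ over $k$ for which
$$
\chi^n:\THH^n(X)\lto\fZ^n_{gr}(D^b_{coh}(X))
$$
is not surjective.
\end{theorem}

\begin{proof}
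Put $r=d-n$ and $Y=\bbbp_k^{pr+1}$, with canonical bundle $L$. Let $X=Y\times J$, where $J$
is an abelian variety of dimension $d-pr-1\ge0$. As the canonical bundle of $J$ is trivial,
the complex $N$ of \ref{dualN} is the pull back of $L[r]$. Pulling back along $X\to Y$ gives
a map $\Tr(L[r])\to\Tr(N)$ that is compatible with $\tau$. It is injective, since restriction
to $Y\times\{0\}$ is a left inverse. By \ref{exotic}, the map $\tau$ is thus not injective
on $X$, and by \ref{duality} its dual $\chi^n$ is not surjective.
\end{proof}

Taken together, \ref{main} and \ref{sharp} say the following for $0\le n<d$. The map
$\chi^n$ is bijective for all smooth projective varieties of dimension $d$ over $k$ if and
only if $n\le d-d/p$. In the smallest case, $p=2$ and $r=1$, we find that the degree two
centre of $D^b_{coh}(\bbbp^3_k)$ exceeds the image of $\THH^2$ by at least
$\binom73-1=34$ dimensions.

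\end{document}
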